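# Self-dual metrics of positive Ricci curvature from the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeBrun, Nayatani and Nitta proved that $2\mathbb{CP}^2$ and $3\mathbb{CP}^2$ admit self-dual metrics of positive Ricci curvature, and that every self-dual metric of positive scalar curvature on $2\mathbb{CP}^2$ is conformal to one. We derive their theorem, with its refinements, from one pointwise identity and the triangle inequality. The proof needs no PDE theory and no degeneration argument. It applies to every configuration of monopole points and gives explicit lower bounds. It also shows that $4\mathbb{CP}^2$ admits self-dual metrics of positive Ricci curvature.

## 1. Introduction

### The metrics

Let $(\mathcal H^3,h)$ be oriented hyperbolic space, with Levi-Civita connection $D$ and Hodge star $\star$. Fix distinct points $p_1,\dots,p_n$, where $n\ge2$, and let $r_j$ be the distance from $p_j$. Put
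$$
G_j=\tfrac12(\coth r_j-1)=\frac1{e^{2r_j}-1},\qquad V=1+\sum_jG_j,\qquad \rho=\frac1n\sum_j r_j .
$$
Let $M_0\to\mathcal H^3\setminus\{p_1,\dots,p_n\}$ be the circle bundle with a connection form $\theta$ satisfying $d\theta=\star dV$. Orient it by $\theta\wedge\mathrm{vol}_h$, and set
$$
g_0=Vh+V^{-1}\theta^2,\qquad g=e^{-2\rho}g_0 .
$$
LeBrun [L] showed that $[g_0]$ extends to a self-dual conformal class on a compactification $M\cong n\mathbb{CP}^2$ of $M_0$. The representative $g$ was introduced by LeBrun, Nayatani and Nitta [LNN].

Write $s$ for the scalar curvature, $\operatorname{Ric}_0$ for the trace-free Ricci tensor, and $Q=\operatorname{Ric}-\frac s6g$. Following [LNN], we use two stronger curvature conditions:

- The Ricci curvature is *strongly positive* if $|\operatorname{Ric}_0|<s/(2\sqrt3)$.
- The *Ricci operator is non-negative* if the two lowest eigenvalues of $Q$ have non-negative sum.

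### Previous results

The main theorem of [LNN] is the following.

**Theorem A (LeBrun–Nayatani–Nitta).**

1. *For $n=2$, each class $[g_0]$ contains a metric with strongly positive Ricci curvature and non-negative Ricci operator. Every self-dual metric of positive scalar curvature on $2\mathbb{CP}^2$ is conformal to such a metric.*
2. *For $n=3$, the class $[g_0]$ contains a metric of positive Ricci curvature if the three points are sufficiently close together and nearly collinear.*

The original proof treats the two cases separately. For $n=2$, it computes the matrix of $Q$ in an adapted frame and estimates its eigenvalues. For $n=3$, it lets the points collide, computes the curvature of the orbifold limit, and controls the regions near the points by an asymptotic expansion and trigonometric estimates. The paper asks whether such metrics exist for $n\ge4$.

A second route comes from the theorem of Chang, Gursky and Yang [CGY], which Gursky and Viaclovsky [GV] reproved more directly. It says that a closed four-manifold with $s>0$ and $\int(s^2/12-|\operatorname{Ric}_0|^2)>0$ has a conformal metric of strongly positive Ricci curvature. For a self-dual metric on $n\mathbb{CP}^2$, the integral equals $8\pi^2(4-n)$. This route therefore covers every self-dual class of positive scalar curvature with $n\le3$, including those not of LeBrun type. However, it rests on a priori estimates for fully nonlinear equations, and it gives neither the statement about the Ricci operator nor the case $n=4$.

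### What is new

**Theorem B.** *Let $p_1,\dots,p_n\in\mathcal H^3$ be any distinct points, with $2\le n\le4$. Then $g$ is a smooth self-dual metric on $M\cong n\mathbb{CP}^2$, and the following hold.*

*(a) $\displaystyle \operatorname{Ric}_g\ \ge\ \frac{2(4-n)}n\,g$.*

*(b) If $n=2$, the Ricci operator of $g$ is non-negative, and $\displaystyle\frac s{2\sqrt3}-|\operatorname{Ric}_0|\ \ge\ 2(\sqrt3-1)$.*

*(c) If $n=4$, an arbitrarily small conformal change of $g$ has positive Ricci curvature.*

The new ingredient is identity (7) below. It writes the Ricci tensor as a sum of terms whose signs can be read off, and it replaces both case analyses of [LNN]. For $n=3$, it shows that their explicit metric works with no restriction on the points. Part (c) answers the case $n=4$ of their question; I have not found this result in the literature.

### What is quoted

Apart from textbook Riemannian geometry, we quote two facts. Both are also inputs to [LNN], and neither concerns Ricci curvature.

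**Fact 1 (compactification [L]).** Adding to $M_0$ a point $\hat p_j$ over each $p_j$, together with the sphere at infinity $S^2_\infty$, gives a closed manifold $M\cong n\mathbb{CP}^2$.

- Near $\hat p_j$, the function $r_j$ is smooth and $g_0$ is a smooth metric.
- Near a point of $S^2_\infty$, choose upper half-space coordinates $(x,y,z)$ in which that point lies on $z=0$. Then $x,y,z^2$ are smooth functions and $z^2g_0$ is a smooth metric.

The local verification is recalled in the appendix.

**Fact 2 (classification [P], [L, p. 251]).** Up to diffeomorphism, every self-dual conformal class on $2\mathbb{CP}^2$ that contains a metric of positive scalar curvature is one of the classes $[g_0]$ with $n=2$.

Fact 2 is used only for the second sentence of Theorem A(1).

## 2. The background metric

Put
$$
\eta=V^{-1}\theta,\qquad \gamma=h+\eta^2=V^{-1}g_0,\qquad \psi=d\log V .
$$
Inner products, norms and traces refer to $\gamma$ unless marked otherwise. Tensors on $\mathcal H^3$ are pulled back to $M_0$ without comment. For a 1-form $a$, the symbol $a^2$ always means $a\otimes a$.

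An oriented orthonormal coframe $e^1,e^2,e^3$ of $h$ identifies tangent vectors of $M_0$ isometrically with quaternions:
$$
X\longmapsto \eta(X)+e^1(X)\,\mathbf i+e^2(X)\,\mathbf j+e^3(X)\,\mathbf k .
$$
By metric duality, 1-forms $a,b$ on $\mathcal H^3$ become imaginary quaternions. The multiplication table gives
$$
\langle aX,Y\rangle=(\eta\wedge a+\star a)(X,Y),\qquad
\langle Xa,Y\rangle=(\eta\wedge a-\star a)(X,Y).\tag{1}
$$
Define
$$
T(a,b)(X,Y)=\langle aXb,\,Y\rangle .
$$
The map $X\mapsto aXb$ is a product of two commuting skew maps, so it is symmetric. Its square is $|a|^2|b|^2$ times the identity. It anticommutes with left multiplication by a unit imaginary quaternion orthogonal to $a$. Hence
$$
T(a,b)\ \text{ has eigenvalues }\ \pm|a||b|,\ \text{ each twice.}\tag{2}
$$
If $|a|=1$, the map $X\mapsto aXa$ is $-1$ on the span of $1$ and $a$, and $+1$ on its orthogonal complement. Thus
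$$
\gamma+T(a,a)=2(h-a^2)\qquad\text{when }|a|=1.\tag{3}
$$

The statements of the next lemma appear, in other notation, in [L] and [LNN, §2]. We give an independent proof.

**Lemma.** *The metric $g_0$ is self-dual, and $\operatorname{Ric}_{g_0}=-2h$. If $\nabla$ is its Levi-Civita connection, then every 1-form $a$ on the base satisfies*
$$
\nabla a=Da+\tfrac12T(\psi,a).\tag{4}
$$

*Proof.* Put $\omega_a=\theta\wedge a-V\star a$, so that $\omega_a(X,Y)=V\langle Xa,Y\rangle$ by (1). The forms $\omega_i=\omega_{e^i}$ are an orthogonal frame for the bundle $\Lambda^-$ of anti-self-dual forms, each of $g_0$-length $\sqrt2$.

*Step 1: $\nabla_X\omega_a=\omega_{D_Xa}$.* We use the standard uniqueness argument for torsion-free connections on $\Lambda^-$; compare [D, §5]. Work at one point, and choose the coframe so that $De^i=0$ there. At that point,
$$
d\omega_i=\star dV\wedge e^i-dV\wedge\star e^i=0 .
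$$
Write $\nabla\omega_1=\alpha_3\otimes\omega_2-\alpha_2\otimes\omega_3$, and cyclically. Then $\alpha_3\wedge\omega_2=\alpha_2\wedge\omega_3$, and cyclically.

Let $X_i$ be the vector $g_0$-dual to $\alpha_i$. Applying the four-dimensional Hodge star gives $\omega_2(X_3,\cdot)=\omega_3(X_2,\cdot)$, that is, $X_3\mathbf j=X_2\mathbf k$. Right multiplication by $\mathbf i$ gives $X_2\mathbf j+X_3\mathbf k=0$. By cyclic symmetry, any two of $X_1\mathbf i,X_2\mathbf j,X_3\mathbf k$ sum to zero, so all three vanish. Hence $\nabla\omega_i=0$ at the point, which proves Step 1.

*Step 2: curvature.* By Step 1, the curvature of $\Lambda^-$ is the pullback of the curvature of $D$. The curvature of $\Lambda^-$ determines $W^-$ and $\operatorname{Ric}$ pointwise, because it consists of the blocks $W^-+s/12$ and $\operatorname{Ric}_0$ of the curvature operator [AHS].

At a point where $V$ takes the value $V_0$, compare $g_0$ with the product metric $V_0h+V_0^{-1}dt^2$. Step 1 applies to this product too. The isometry of tangent spaces that matches $\theta$ with $dt$ and fixes the $e^i$ therefore matches $W^-$ and $\operatorname{Ric}$. The product is conformally flat and has Ricci tensor $-2h$. So $g_0$ has $W^-=0$ and $\operatorname{Ric}=-2h$.

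*Step 3: proof of (4).* Let $K$ be the Killing field generating the circle action, with $\theta(K)=1$. Then $g_0(K,\cdot)=\eta$ and $d\eta=\eta\wedge\psi+\star\psi$. By (1),
$$
2V\langle\nabla_XK,Y\rangle=d\eta(X,Y)=\langle\psi X,Y\rangle ,
$$
so $\nabla_XK=\psi X/(2V)$. Differentiating $a=\omega_a(K,\cdot)$ now gives
$$
(\nabla_Xa)(Y)=\omega_{D_Xa}(K,Y)+\omega_a(\nabla_XK,Y)
=(D_Xa)(Y)+\tfrac12\langle\psi Xa,Y\rangle .\qquad\square
$$

## 3. The identity

Let $u_j=dr_j$. These are unit covectors, and their mean is $u=d\rho$. Define
$$
c_j=u_j-u,\qquad w_j=\frac{1+G_j}{V},\qquad
v_j=u_j-nw_ju=(1-w_j)u_j-w_j\sum_{i\ne j}u_i .
$$
Since $0<w_j<1$, the triangle inequality gives
$$
|v_j|\ \le\ 1+(n-2)w_j\ \le\ n-1,\tag{5}
$$
and the second inequality is strict if $n\ge3$.

**Proposition.** *On $M_0$,*
$$
Q_g=\frac2n\sum_jG_j\big(\gamma+T(u_j,v_j)\big)+\frac1n\sum_j\big(|c_j|^2\gamma-2c_j^2\big),\tag{6}
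$$
$$
\boxed{\ \operatorname{Ric}_g=\frac2n\sum_jG_j\big(3\gamma+T(u_j,v_j)\big)+\frac2n\sum_j\big(|c_j|^2\gamma-c_j^2\big).\ }\tag{7}
$$

*Proof.* The Lemma gives $Q_{g_0}=\gamma-2h$. The conformal change formula [B, 1.159] for $g=e^{-2\rho}g_0$ then reads
$$
Q_g=\gamma-2h+2\nabla u+2u^2-|u|^2\gamma .\tag{8}
$$
In hyperbolic space, $Du_j=\coth r_j\,(h-u_j^2)$. Since $\coth r_j=1+2G_j$, equation (3) gives
$$
Du_j=h-u_j^2+G_j\big(\gamma+T(u_j,u_j)\big).
$$
Also $dG_j=-2G_j(1+G_j)u_j$, so $\psi=-2\sum_jG_jw_ju_j$. By (4) and the bilinearity of $T$,
$$
2\nabla u=\frac2n\sum_jDu_j+T(\psi,u)
=2h-\frac2n\sum_ju_j^2+\frac2n\sum_jG_j\big(\gamma+T(u_j,v_j)\big).
$$
Substitute this into (8), and use the variance identity and its trace:
$$
\frac1n\sum_ju_j^2-u^2=\frac1n\sum_jc_j^2,\qquad 1-|u|^2=\frac1n\sum_j|c_j|^2 .
$$
The result is (6). Formula (7) follows because $\operatorname{Ric}=Q+\frac12(\operatorname{tr}Q)\gamma$ and $T$ is trace-free. $\square$

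## 4. Proof of the theorems

**Smoothness.** By Fact 1, $g$ is a smooth metric near each $\hat p_j$. In upper half-space coordinates with $p_j=(x_j,y_j,z_j)$,
$$
m_j:=z\cosh r_j=\frac{(x-x_j)^2+(y-y_j)^2+z^2+z_j^2}{2z_j}.
$$
Thus $ze^{r_j}=m_j+\sqrt{m_j^2-z^2}$ is smooth and positive on $M$ near $z=0$. Hence $g=(ze^\rho)^{-2}\,z^2g_0$ is a smooth metric there too.

Since $M_0$ is dense, $g$ is self-dual on $M$ by the Lemma. For the same reason, it suffices to prove the non-strict inequalities (a) and (b) on $M_0$.

**The scale factor.** Write $g=\lambda\gamma$, where $\lambda=e^{-2\rho}V$. For each $j$ we have $G_j\le V-1$, so
$$
e^{-2r_j}=\frac{G_j}{1+G_j}\le\frac{V-1}{V}.
$$
Taking the geometric mean over $j$ gives
$$
\lambda\le V-1=\sum_jG_j.\tag{9}
$$

**Proof of (a).** The second sum in (7) is non-negative by Cauchy–Schwarz. By (2) and (5),
$$
3\gamma+T(u_j,v_j)\ \ge\ (3-|v_j|)\gamma\ \ge\ (4-n)\gamma .
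$$
With (9), this gives
$$
\operatorname{Ric}_g\ \ge\ \frac{2(4-n)}n(V-1)\gamma\ \ge\ \frac{2(4-n)}n\,g .\qquad\square
$$

**Proof of (b).** Now $|v_j|\le1$ and $c_1=-c_2=:c$. The first sum in (6) is non-negative by (2). So for any orthonormal pair $X,Y$,
$$
Q_g(X,X)+Q_g(Y,Y)\ \ge\ 2\big(|c|^2-c(X)^2-c(Y)^2\big)\ \ge\ 0 .
$$
Thus the Ricci operator is non-negative.

By (2), $|T(u_j,v_j)|=2|v_j|\le2$. The trace-free part of $2c^2$ has norm $\sqrt3\,|c|^2$. The trace and trace-free part of (7) therefore give
$$
\lambda s=12(V-1)+6|c|^2,\qquad
\lambda|\operatorname{Ric}_0|_g\le2(V-1)+\sqrt3\,|c|^2 .
$$
The terms in $|c|^2$ cancel in the required difference, and (9) yields
$$
\frac s{2\sqrt3}-|\operatorname{Ric}_0|_g\ \ge\ 2(\sqrt3-1)\frac{V-1}\lambda\ \ge\ 2(\sqrt3-1).\qquad\square
$$

**Proof of Theorem A.** Part (1) follows from (b) and Fact 2. Part (2) follows from (a), which gives $\operatorname{Ric}_g\ge\frac23g$ for every triple of distinct points. $\square$

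The remaining part of Theorem B is not needed for Theorem A.

**Proof of (c).** For $n=4$, part (a) gives $\operatorname{Ric}_g\ge0$ on $M$. By (5) we have $|v_j|<3$, so (7) gives $\operatorname{Ric}_g>0$ on $M_0$. We finish with an easy case of the deformation idea of Aubin [A] and Ehrlich [E].

The set $F=M\setminus M_0$ consists of four points and an embedded 2-sphere. Choose $\phi\in C^\infty(M)$ equal to $\operatorname{dist}_g(\cdot,F)^2$ near $F$. With $\Delta_g=\operatorname{tr}_g\operatorname{Hess}_g$, we have, uniformly on $M$,
$$
\operatorname{Ric}_{e^{-2\varepsilon\phi}g}
=\operatorname{Ric}_g+\varepsilon\big(2\operatorname{Hess}_g\phi+(\Delta_g\phi)g\big)+O(\varepsilon^2).
$$
Along $F$, $\operatorname{Hess}_g\phi\ge0$ and $\Delta_g\phi\ge4$. So the coefficient of $\varepsilon$ is at least $g$ on some open neighbourhood $U$ of $F$. On the compact set $M\setminus U$, the tensor $\operatorname{Ric}_g$ is uniformly positive. Hence $e^{-2\varepsilon\phi}g$ has positive Ricci curvature on all of $M$ for every sufficiently small $\varepsilon>0$. It is self-dual because it is conformal to $g$. $\square$

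## Appendix: the charts in Fact 1

This is LeBrun's construction [L], recalled so that the smoothness statements can be checked in the form used above.

**Near $\hat p_j$.** Put $r=r_j$, and let $h_0$ be the flat metric in normal coordinates at $p_j$. The form $\star dG_j$ is $-\frac12$ times the area form of the unit sphere. So, over a punctured ball, we may identify $M_0$ with the Hopf fibration of a punctured ball in $\mathbb R^4$, with coordinate $q$, in such a way that $2r=|q|^2$ and $\theta=\theta_0+\beta$. Here $\theta_0$ is the Hopf connection and $\beta$ is a smooth 1-form on the whole 3-ball.

The Euclidean metric is $|dq|^2=h_0/(2r)+2r\theta_0^2$. The objects $r$, $h_0$, $\beta$ and $r\theta_0$ are smooth on $\mathbb R^4$ and vanish at $q=0$. Moreover,
$$
2rV=1+rf_1,\qquad h=h_0+r^2f_2\,(h_0-dr^2),
$$
with $f_1,f_2$ smooth in $q$. Substitution shows that $g_0-|dq|^2$ is smooth and vanishes at $q=0$.

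**Near $S^2_\infty$.** The formula for $ze^{r_j}$ in §4 shows that $V=1+z^2f(x,y,z^2)$ with $f$ smooth. Hence
$$
\star dV=z^{-1}\big(V_x\,dy\wedge dz+V_y\,dz\wedge dx+V_z\,dx\wedge dy\big)
$$
is a smooth closed form in the variables $(x,y,z^2)$. Locally, then, $\theta=dt+\beta$, where $t$ is a fibre angle and $\beta$ is smooth in these variables.

The chart on $M$ is $(x,y,ze^{it})\in\mathbb R^2\times\mathbb C$. In it, $z^2$, $z\,dz$ and $z^2dt$ are smooth and vanish at $z=0$. So
$$
z^2g_0=V(dx^2+dy^2+dz^2)+V^{-1}z^2(dt+\beta)^2
$$
differs from the Euclidean metric $dx^2+dy^2+dz^2+z^2dt^2$ by a smooth tensor vanishing at $z=0$.
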